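\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}

\title{Smith theory for topologically minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachman asked whether a topologically minimal surface remains so in finite covers. We show that the total mod $p$ homology of the disk complex cannot decrease in a regular cover whose degree is a power of $p$. In particular, strongly irreducible and critical surfaces lift to topologically minimal surfaces in every regular cover of prime power degree. The argument applies to all actions of $p$-groups. Using reflections, we prove that every Heegaard surface of the 3-torus, or of $F\times S^1$ for any closed orientable surface $F$ of positive genus, is topologically minimal. We end with some questions.
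\end{abstract}

\maketitle

\section{Introduction.}

Throughout this paper $M$ is a compact, connected, orientable 3-manifold, and $H$ is a closed surface that separates $M$ into sides $\VV$ and $\WW$. We assume that each component of $H$ has genus at least two, and that every component of $\VV$ and of $\WW$ is irreducible. Both conditions hold for a Heegaard surface of genus at least two. The \emph{disk complex} $\Gamma(H)$ has
\begin{enumerate}
\item a vertex for each isotopy class of compressing disks for $H$, and
\item a simplex for each finite set of classes that can be realized disjointly.
\end{enumerate}
The following notion was introduced by Bachman \cite{bachman}.

\begin{dfn}
The surface $H$ is \emph{topologically minimal} unless $\Gamma(H)$ is non-empty and contractible. Its \emph{topological index} is then $0$ if $\Gamma(H)$ is empty, and is otherwise the least $n$ with $\pi_{n-1}(\Gamma(H))$ non-trivial.
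\end{dfn}

Incompressible, strongly irreducible and critical surfaces are the cases of index 0, 1 and 2. The definition is meant to imitate minimal surfaces in Riemannian geometry, and those lift to minimal surfaces in every cover. Accordingly, the first problem posed in \cite{bachman} (Question 5.1) asks whether covers of topologically minimal surfaces are topologically minimal.

For index 0 the answer is yes, by the Loop Theorem. For positive index the difficulty is that a cover has many disks that are not lifts. The lift of a strongly irreducible Heegaard surface is often weakly reducible, and may be stabilized many times. Bachman and Johnson \cite{bj} constructed a manifold and a strongly irreducible splitting whose lift to an $n$-fold cyclic cover has index $n$. Their proof retracts the disk complex onto an explicit sphere, and depends on the particular manifold.

Our approach does not require finding a sphere. In Section \ref{s:fixed} we let a finite $p$-group act on $\Gamma(H)$ and bound the homology of $\Gamma(H)$ from below by that of the fixed set. In Section \ref{s:covers} we show that for a group of deck transformations the fixed set is exactly the disk complex downstairs. This gives Theorem \ref{t:covers}: the total mod $p$ Betti number of the disk complex does not decrease in a regular cover of degree $p^k$. It follows that a surface of index at most two lifts to a topologically minimal surface in every regular cover of prime power degree, in any manifold. The same holds in higher index under a mild algebraic condition (Corollary \ref{c:lifts}). We also show that the two-sided lift of an incompressible one-sided surface is topologically minimal.

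In Section \ref{s:reflections} we use groups generated by reflections, for which the fixed set is a finite complex. Let $F$ be a closed orientable surface of positive genus. Lee proved that the minimal genus Heegaard surface of $F\times S^1$ is critical \cite{lee-critical}, and that surfaces obtained by tubing together parallel copies of $F$ in $F\times I$, with one tube between consecutive copies, are topologically minimal \cite{lee-high}. Theorem \ref{t:products} shows that \emph{every} Heegaard surface of $F\times S^1$ is topologically minimal. So is every Heegaard surface of $F\times I$ that does not separate the boundary components. The corresponding statement for $S^3$ is due to Appel, and to Campisi and Torres \cite{ct}.

These results fall short of a complete answer to Bachman's question. They say nothing about a general cover whose degree is not a prime power, and they show that the lift has an index without computing it.

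The homological tool is the classical theory of Smith \cite{smith} and Floyd \cite{floyd}. Lidman and Manolescu \cite{lm} used it to obtain an analogous inequality for Floer homology under the same class of covers. The description of invariant curves by means of a quotient orbifold is standard. The sphere of diagonals used in Section \ref{s:reflections} is related to the spheres in the curve complex found by Birman, Broaddus and Menasco \cite{bbm}, on which the argument of \cite{ct} relies.

\section{Fixed points in the disk complex}
\label{s:fixed}

In this section we prove a Smith inequality for an arbitrary $p$-group of symmetries of $(M,H)$. We begin with a model of $\Gamma(H)$ in which the action is easy to see.

\begin{lem}
\label{l:model}
Fix a hyperbolic metric on $H$. The vertices of $\Gamma(H)$ correspond to the pairs $(c,X)$, where $X\in\{\VV,\WW\}$ and $c$ is a simple closed geodesic that is null-homotopic in $X$. A set of such pairs spans a simplex if and only if any two of its geodesics are disjoint or equal. In particular, $\Gamma(H)$ is finite dimensional.
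\end{lem}

\begin{proof}
Dehn's Lemma provides a compressing disk for each such pair. Since the sides are irreducible, the usual innermost disk argument shows that a compressing disk is determined up to isotopy by its side and the isotopy class of its boundary. It also shows that disks with disjoint boundaries can be made disjoint. Finally, essential simple closed curves can be made disjoint exactly when their geodesic representatives are pairwise disjoint or equal. A simplex therefore has at most $3|\chi(H)|$ vertices.
\end{proof}

We use reduced homology throughout, so the empty complex has non-zero homology in degree $-1$. For a prime $p$ and an integer $k\ge -1$, write
\[
\beta^p_k(X)=\sum_{i\ge k}\dim \tilde H_i(X;\FF_p)\in\{0,1,2,\dots,\infty\}.
\]
If $\beta^p_k(\Gamma(H))>0$ for some $p$ and $k$, then $H$ is topologically minimal. The next lemma gives a converse with integer coefficients. It is essentially contained in the proof of \cite[Theorem 4.7]{bachman}.

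\begin{lem}
\label{l:homology}
If $H$ has topological index $n$, then $\tilde H_{n-1}(\Gamma(H);\ZZ)\ne 0$. This group is free abelian when $n\le 2$.
\end{lem}

\begin{proof}
The cases $n=0$ and $n=1$ are immediate, and for $n\ge3$ we apply the Hurewicz Theorem. Suppose $n=2$. Let $\Gamma_\VV$ and $\Gamma_\WW$ be the subcomplexes spanned by the disks on the two sides. By McCullough's disk surgery argument \cite{mccullough}, each is empty or contractible. (If a side is disconnected, its complex is the join of those of its components.) As $\Gamma(H)$ is neither empty nor contractible, both are non-empty.

Let $E$ be the set of points that lie halfway between $\Gamma_\VV$ and $\Gamma_\WW$ in the simplices meeting both. Then $\Gamma(H)$ is the double mapping cylinder of the projections $\Gamma_\VV\leftarrow E\to\Gamma_\WW$. Hence it is homotopy equivalent to the suspension of $E$. Its fundamental group is therefore free, and is non-trivial by hypothesis.
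\end{proof}

\begin{dfn}
Let $G$ be a finite group that acts smoothly on $M$ and preserves $H$. The action may have fixed points, reverse orientation, or interchange $\VV$ and $\WW$. We let $\Gamma_G(H)$ denote the fixed set of $G$ in the barycentric subdivision of $\Gamma(H)$. It is the order complex of the poset of $G$-invariant simplices of $\Gamma(H)$.
\end{dfn}

We may choose the hyperbolic metric on $H$ to be $G$-invariant. By Lemma \ref{l:model}, the geodesics of an invariant simplex then form an \emph{embedded} 1-manifold that is $G$-invariant as a set. This observation is what makes $\Gamma_G(H)$ computable.

\begin{thm}
\label{t:smith}
If $G$ is a $p$-group, then $\beta^p_k(\Gamma(H))\ge\beta^p_k(\Gamma_G(H))$ for all $k\ge -1$.
\end{thm}

\begin{proof}
This is Floyd's inequality \cite{floyd}, applied to the barycentric subdivision $X$ of $\Gamma(H)$. As $X$ is usually infinite, we recall why finite dimensionality is enough.

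If $K$ is normal of index $p$ in $G$, then $X^G=(X^K)^{G/K}$. By induction we may thus assume that $G$ has order $p$, with generator $t$. Every simplex of $X$ is then either fixed pointwise or freely permuted. Let $C$ and $C'$ be the augmented chain complexes of $X$ and $X^G$ over $\FF_p$. In each degree, $C$ is the sum of $C'$ and a free $\FF_p[G]$-module. If $\{\rho,\bar\rho\}=\{1-t,\,(1-t)^{p-1}\}$, we therefore have an exact sequence of complexes
\[
0\to \bar\rho\, C\oplus C'\to C\xrightarrow{\ \rho\ }\rho\, C\to 0 .
\]
Writing $h_i$ for the dimension of the $i$th homology group, we obtain
\[
h_i(\bar\rho\, C)+h_i(C')\le h_i(C)+h_{i+1}(\rho\, C).
\]
We may assume $\beta^p_k(X)<\infty$. All of these complexes vanish in large degrees, so by downward induction every term with $i\ge k$ is finite. Now sum the inequalities over $i\ge k$, exchanging $\rho$ and $\bar\rho$ at each step. The terms $h_{i+1}$ on the right cancel against terms on the left, and the result follows.
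\end{proof}

Our first consequence is that strong irreducibility need only be checked equivariantly.

\begin{cor}
\label{c:equivariant}
Suppose a finite $p$-group $G$ acts on $M$ preserving each of $\VV$ and $\WW$, and $H$ is compressible on both sides. If no $G$-invariant simplex of $\Gamma(H)$ contains disks on both sides, then $H$ is topologically minimal.
\end{cor}

\begin{proof}
The complexes $\Gamma_\VV$ and $\Gamma_\WW$ are contractible. The argument of Theorem \ref{t:smith} with $k=-1$ shows that each contains a fixed point. By hypothesis, $\Gamma_G(H)$ is the disjoint union of these two fixed sets. Hence $\beta_0^p(\Gamma(H))\ge\beta^p_0(\Gamma_G(H))>0$.
\end{proof}

\section{Finite covers}
\label{s:covers}

In this section $\pi\colon\tilde M\to M$ is a connected finite cover, and $\tilde H=\pi^{-1}(H)$. We allow $\tilde H$ to be disconnected. Covers of irreducible orientable 3-manifolds are irreducible \cite{msy}, so $\tilde H$ satisfies our standing assumptions.

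\begin{dfn}
We call $\pi$ a \emph{$p$-cover} if it is a composition of regular covers of degree $p$.
\end{dfn}

Every regular cover of degree $p^k$ is a $p$-cover, because $p$-groups are solvable. A $p$-cover need not be regular.

\begin{lem}
\label{l:fixed}
If $\pi$ is regular with deck group $G$, then $\Gamma_G(\tilde H)$ is isomorphic to the barycentric subdivision of $\Gamma(H)$.
\end{lem}

\begin{proof}
Give $\tilde H$ the lift of a hyperbolic metric on $H$. A compressing disk for $H$ lifts to disjoint compressing disks for $\tilde H$. Hence the full preimage of a simplex of $\Gamma(H)$ is a $G$-invariant simplex of $\Gamma(\tilde H)$. This assignment is injective, and it preserves and reflects inclusion. We must show that it is surjective.

Let $\tilde\sigma$ be an invariant simplex. Its geodesics form an invariant embedded 1-manifold, and $G$ acts freely. This 1-manifold is thus the full preimage of a collection of disjoint simple closed geodesics in $H$. Let $(\tilde c,\tilde X)$ be a vertex of $\tilde\sigma$, lying over the geodesic $c$ and the side $X$. Since $\tilde c$ is null-homotopic in $\tilde X$, some non-zero power of $c$ is null-homotopic in $X$.

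The component of $X$ containing $c$ is orientable and irreducible, and has a boundary component of positive genus. It is therefore aspherical, and its fundamental group is torsion-free. We conclude that $c$ itself is null-homotopic in $X$, so that $(c,X)$ is a vertex of $\Gamma(H)$. These vertices span a simplex. Because $G$ is transitive on the lifts of each of them, the preimage of that simplex is $\tilde\sigma$.
\end{proof}

\begin{thm}
\label{t:covers}
If $\pi$ is a $p$-cover, then for every $k\ge-1$,
\[
\sum_{i\ge k}\dim \tilde H_i(\Gamma(\tilde H);\FF_p)\ \ge\ \sum_{i\ge k}\dim \tilde H_i(\Gamma(H);\FF_p).
\]
\end{thm}

\begin{proof}
Apply Lemma \ref{l:fixed} and Theorem \ref{t:smith} to each of the regular covers of degree $p$ in turn.
\end{proof}

This also bears on \cite[Question 5.10]{bachman}, which asks what information is carried by the homology of the disk complex. For topological minimality it has the following consequence.

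\begin{cor}
\label{c:lifts}
Let $H$ have topological index $n$, and put $A=\tilde H_{n-1}(\Gamma(H);\ZZ)$. Suppose multiplication by $p$ is not an automorphism of $A$. Then the lift $\tilde H$ to any $p$-cover is topologically minimal, and $\Gamma(\tilde H)$ has non-zero mod $p$ homology in some degree $\ge n-1$.

If $n\le 2$, the hypothesis holds for every prime. For any $n$, it holds for at least one prime unless $A$ is a rational vector space.
\end{cor}

\begin{proof}
By the Universal Coefficient Theorem, $A/pA$ embeds in $\tilde H_{n-1}(\Gamma(H);\FF_p)$, and $\tilde H_{n}(\Gamma(H);\FF_p)$ maps onto the kernel of multiplication by $p$ on $A$. Hence $\beta_{n-1}^p(\Gamma(H))>0$, and Theorem \ref{t:covers} applies. The last two assertions follow from Lemma \ref{l:homology}.
\end{proof}

In particular, if $\Gamma(\tilde H)$ is homotopy equivalent to a wedge of spheres of a single dimension, then under the hypothesis of the corollary the index of $\tilde H$ is at least that of $H$.

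The corollary applies even when the lift is stabilized. For example, consider a Sol torus bundle of Heegaard genus two. A genus two splitting of it is strongly irreducible, and lifts to a splitting of genus $d+1$ in the $d$-fold cyclic cover dual to the fiber. As Rieck and Rubinstein observe \cite{rr}, the classification in \cite{cs} shows that these lifts are stabilized once $d$ is large. They are nevertheless topologically minimal whenever $d$ is a prime power.

We close this section with a case in which the deck group interchanges the two sides. A closed one-sided surface $K\subset M$ is \emph{incompressible} if no essential loop of $K$ bounds an embedded disk whose interior misses $K$. Such a surface need not be $\pi_1$-injective. Indeed, its complement may be a handlebody \cite{rubinstein}, in which case it lifts to a Heegaard surface in a double cover.

\begin{cor}
\label{c:onesided}
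Let $K$ be a connected, incompressible, one-sided surface with $\chi(K)<0$ in a closed, orientable, irreducible 3-manifold $M\ne\mathbb{RP}^3$. Let $\tilde K$ be its preimage in the double cover $\tilde M$ dual to $[K]\in H_2(M;\FF_2)$. Then $\tilde K$ is topologically minimal, and so is its lift to every $2$-cover of $\tilde M$.
\end{cor}

\begin{proof}
The surface $\tilde K$ separates $\tilde M$ into two copies of $M$ cut open along $K$. These are irreducible, since $K$ cannot lie in a ball. Let $G$ be generated by the deck transformation $\tau$, and give $\tilde K$ the lift of a hyperbolic metric on $K$. We claim that $\Gamma_G(\tilde K)$ is empty.

If it is not, there is a compressing disk $D$ whose geodesic boundary $c$ is disjoint from or equal to $\tau(c)$. The interior of $D$ projects injectively into $M\setminus K$. If $c\cap\tau(c)=\emptyset$, then $D$ projects to a compressing disk for $K$. If $c=\tau(c)$, then $D$ projects to an embedded projective plane, and irreducibility forces $M=\mathbb{RP}^3$. Both are excluded.

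Thus $\beta^2_{-1}(\Gamma_G(\tilde K))=1$, and the result follows from Theorems \ref{t:smith} and \ref{t:covers}.
\end{proof}

\section{Reflections}
\label{s:reflections}

In this section we apply Theorem \ref{t:smith} to a group whose quotient surface is a polygon.

\begin{thm}
\label{t:products}
Let $F$ be a closed orientable surface of genus $\gamma\ge1$. Let $H$ be a genus $g$ Heegaard surface of $F\times S^1$, or a genus $g$ Heegaard surface of $F\times I$ that has both boundary components on the same side. Then $\Gamma(H)$ has non-zero mod $2$ homology in some degree $\ge g-2\gamma$. In particular, $H$ is topologically minimal.
\end{thm}

\begin{proof}
In both cases $H$ is determined up to homeomorphism by $g$. For $F\times S^1$ this is due to Boileau and Otal \cite{bo} when $\gamma=1$, and to Schultens \cite{schultens} in general; here $g\ge2\gamma+1$. For $F\times I$ it is due to Scharlemann and Thompson \cite{st}; here $g\ge2\gamma$. It therefore suffices to treat one surface of each genus, and we construct a symmetric one.

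Set $b=1$ for $F\times S^1$ and $b=0$ for $F\times I$, and define $a\ge1$ by
\[
g=2\gamma+a+b-1 .
\]
Let $P$ be a polygon with $r=2\gamma+2$ edges $s_1,\dots,s_r$, in cyclic order. Let $\Pi=P\times[0,1]$, with vertical faces $S_i=s_i\times[0,1]$. Let $G=(\ZZ/2)^3$, with basis $x,y,z$. Label the face $S_i$ by $x$ if $i$ is odd and by $y$ if $i$ is even. Label the bottom face by $z$, and label the top face by $z$ only if $b=1$.

Form $\Pi\times G$, and identify $(u,h)$ with $(u,h\ell)$ whenever $u$ lies in a face labelled $\ell$. The four copies of $P$ indexed by $\langle x,y\rangle$ form an orientable surface of Euler characteristic $4-r$, which we identify with $F$. The result of the gluing is thus $M=F\times S^1$ or $M=F\times I$, respectively. The group $G$ acts on it by reflections, with quotient $\Pi$.

Let $Z\subset\partial P$ consist of $\lfloor a/2\rfloor$ points in the interior of $s_1$, together with the corner $s_r\cap s_1$ if $a$ is odd. The preimage of $Z$ in $F$ has $a$ points. Let $\hat\VV$ be obtained from $P\times[0,\frac12]$ by removing a small neighborhood of $Z\times[0,\frac12]$ and, if $b=1$, adding a small neighborhood of $(s_2\cap s_3)\times[\frac12,1]$. Let $\hat\WW$ be the closure of its complement in $\Pi$. Both are balls, and they meet in a disk $Q$.

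Let $\VV$, $\WW$ and $H$ be the preimages of $\hat\VV$, $\hat\WW$ and $Q$. Then $H$ consists of two parallel copies of $F$, joined by $a$ vertical tubes through one complementary region and $b$ through another. It is a Heegaard surface of genus $g$, of the required kind.

The disk $Q$ is a polygon with $N=r+a+b\ge5$ edges. In cyclic order, these lie on the following faces of $\Pi$:
\[
(\text{bottom}),\ S_1,\ \text{bottom},\ S_1,\ \dots,\ \text{bottom},\ S_1,\ S_2,\ (\text{top}),\ S_3,\ \dots,\ S_r .
\]
Here $S_1$ occurs $\lfloor a/2\rfloor+1$ times. The first entry in parentheses occurs only if $a$ is odd, and the second only if $b=1$. Make $Q$ a right-angled hyperbolic polygon, and lift this metric to $H$.

By a \emph{diagonal} of a polygon we mean a pair of distinct, non-adjacent edges. Two diagonals \emph{cross} if their four edges are distinct and alternate around the polygon. The sets of pairwise non-crossing diagonals of an $m$-gon form a simplicial complex $A_m$. This is the boundary of the polytope dual to the associahedron, so it is a sphere of dimension $m-4$ \cite{clee}.

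For a diagonal $d$ of $Q$, let $\delta_d$ be the common perpendicular of its two edges. When these are the two neighbors of a third edge, $\delta_d$ is that edge. Let $c_d\subset H$ be the preimage of $\delta_d$.

\begin{clm}
\label{c:diagonals}
The $G$-invariant embedded geodesic 1-manifolds in $H$ are exactly the unions of sets $c_d$ over collections of pairwise non-crossing diagonals. Each $c_d$ is a single orbit of geodesics.
\end{clm}

\begin{proof}
Join interior points of the two edges of $d$ by an embedded arc in $Q$. Its preimage is one orbit of disjoint simple closed curves. These are essential, since the reflections in two non-adjacent edges generate an infinite dihedral subgroup of the orbifold group of $Q$. The union of their geodesic representatives is $c_d$, which is therefore embedded.

Non-crossing diagonals are represented by disjoint arcs, so the corresponding sets $c_d$ are disjoint. If $d$ and $d'$ cross, then the endpoints of $\delta_d$ and $\delta_{d'}$ alternate on $\partial Q$, so $c_d$ meets $c_{d'}$.

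Conversely, let $c$ be a component of an invariant embedded geodesic 1-manifold. Wherever $c$ meets the fixed set of a reflection, it meets its own mirror image. Hence it is either contained in that fixed set or perpendicular to it. If $c$ runs along a lift of an edge of $Q$, then it lies in some $c_d$. Otherwise it crosses a lift of $Q$ in a segment that is perpendicular to the boundary at both ends. Neither end is a corner, since the segment cannot be perpendicular to both edges there. By the Gauss--Bonnet Theorem, the edges it joins are distinct and non-adjacent. Thus the segment is a lift of some $\delta_d$.
\end{proof}

Call $d$ \emph{compressing} if the components of $c_d$ bound disks in $\VV$ or in $\WW$. Let $D$ and $C$ be the full subcomplexes of $A_N$ spanned by the compressing and the non-compressing diagonals, respectively.

By Claim \ref{c:diagonals} and Lemma \ref{l:model}, $\Gamma_G(H)$ is the barycentric subdivision of the following complex. Its vertices are the pairs $(d,X)$ for which $c_d$ bounds disks in the side $X$, and its simplices are the sets of such pairs in which no two diagonals cross. Forgetting $X$ defines a simplicial map onto $D$ under which the preimage of every simplex is a simplex. Hence
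\[
\Gamma_G(H)\simeq D .
\]

We will detect homology in $D$ by studying $C$. Define a map $\phi$ from the edges of $Q$ to the edges of $P$ by sending each edge on $S_i$ to $s_i$, each bottom edge to $s_1$, and the top edge (if there is one) to $s_3$. The preimage of each $s_i$ is a block of consecutive edges, and these blocks occur in the same cyclic order as the $s_i$.

\begin{clm}
\label{c:which}
Let $d$ be a diagonal of $Q$.
\begin{enumerate}
\item If the edges of $d$ lie on distinct, non-adjacent vertical faces, then $d$ is not compressing.
\item If $\phi$ sends the edges of $d$ to equal or adjacent edges of $P$, then $d$ is compressing.
\end{enumerate}
\end{clm}

\begin{proof}
For (1), project to $F$. The arc $\delta_d$ maps to a path joining non-adjacent edges of $P$. A component of $c_d$ therefore maps to a loop that represents a non-zero power of the product of the reflections in those edges. This has infinite order in the right-angled reflection group of $P$. So the component is not even null-homotopic in $M$.

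For (2), call a component of the intersection of $\hat\VV$ with a labelled face a \emph{region} of $\hat\VV$, and similarly for $\hat\WW$. Suppose the edges of $d$ lie in one region of $\hat\VV$, or in two regions that share a segment. Join the edges by an arc in $Q$, and close this up by an arc in those regions that crosses the shared segment at most once. The resulting loop bounds a properly embedded disk in the ball $\hat\VV$. Each component of the preimage of this disk consists of two or four copies of it, and is again a disk. Thus $d$ is compressing. The same holds for $\hat\WW$.

It remains to check this criterion for each diagonal as in (2).
\begin{itemize}
\item One edge is on the bottom, and the other is on the bottom or on $S_1$, $S_2$ or $S_r$. The ball $\hat\VV$ has a single bottom region, which shares a segment with each of its vertical regions.
\item One edge is on $S_1$, and the other is on $S_1$, $S_2$ or $S_r$. The ball $\hat\WW$ has a single region on each of these faces. The one on $S_1$ shares a vertical segment with each of the other two.
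\item We have $b=1$, and the edges are on $S_2$ and $S_3$. The regions of $\hat\VV$ on these faces share the segment $(s_2\cap s_3)\times[0,1]$.
\item We have $b=1$, and the edges are on the top and on $S_4$. The regions of $\hat\WW$ on these faces share the segment $s_4\times\{1\}$.
\end{itemize}
Every other pair of distinct edges with equal or adjacent images under $\phi$ is already adjacent in $Q$, and so is not a diagonal.
\end{proof}

By Claim \ref{c:which}(2), $\phi$ takes each vertex of $C$ to a diagonal of $P$. Since $\phi$ respects the cyclic order, it takes non-crossing diagonals to non-crossing diagonals. We thus obtain a simplicial map $C\to A_r$.

Now choose one edge of $Q$ on each face $S_i$. By Claim \ref{c:which}(1), this choice defines a simplicial map $A_r\to C$, and it is a right inverse to the previous map. Hence the sphere $A_r$ is a retract of $C$, and $\tilde H^{r-4}(C;\FF_2)\ne0$.

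The subcomplexes $C$ and $D$ are full, and their vertex sets partition that of the $(N-4)$-sphere $A_N$. So the complement of $C$ deformation retracts to $D$. By Alexander duality,
\[
\tilde H_{N-r-1}(D;\FF_2)\cong\tilde H^{r-4}(C;\FF_2)\ne0 .
\]
Finally, $N-r-1=a+b-1=g-2\gamma$. Theorem \ref{t:smith} now gives $\beta^2_{g-2\gamma}(\Gamma(H))>0$, as desired.
\end{proof}

\section{Questions}

The results above leave several problems open.

\begin{quest}
For which finite groups $G$ does every strongly irreducible surface lift to a topologically minimal surface in every regular $G$-cover?
\end{quest}

By Corollary \ref{c:lifts}, groups of prime power order have this property. Lemma \ref{l:fixed} holds for all $G$, but Theorem \ref{t:smith} has no general analogue for other groups, so a different method would be needed.

\begin{quest}
Can the topological index decrease in a $p$-cover?
\end{quest}

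Theorem \ref{t:covers} forces homology to persist in high degrees. It does not prevent new homology from appearing in lower ones.

\begin{quest}
Can the first non-zero homology group of a disk complex be a rational vector space?
\end{quest}

If not, then for every topologically minimal surface there is a prime $p$ such that all of its lifts to $p$-covers are topologically minimal.

\begin{quest}
What is the topological index of the genus $g$ Heegaard surface of the 3-torus?
\end{quest}

\begin{thebibliography}{MSY82}

\bibitem[Bac10]{bachman} D.~Bachman. Topological index theory for surfaces in 3-manifolds. \emph{Geom. Topol.} 14 (2010), 585--609.

\bibitem[BJ10]{bj} D.~Bachman and J.~Johnson. On the existence of high index topologically minimal surfaces. \emph{Math. Res. Lett.} 17 (2010), 389--394.

\bibitem[BBM15]{bbm} J.~Birman, N.~Broaddus and W.~Menasco. Finite rigid sets and homologically nontrivial spheres in the curve complex of a surface. \emph{J. Topol. Anal.} 7 (2015), 47--71.

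\bibitem[BO90]{bo} M.~Boileau and J.-P.~Otal. Sur les scindements de Heegaard du tore $T^3$. \emph{J. Differential Geom.} 32 (1990), 209--233.

\bibitem[CT19]{ct} M.~Campisi and L.~Torres. The disk complex and topologically minimal surfaces in the 3-sphere. arXiv:1912.03329.

\bibitem[CS99]{cs} D.~Cooper and M.~Scharlemann. The structure of a solvmanifold's Heegaard splittings. \emph{Turkish J. Math.} 23 (1999), 1--18.

\bibitem[Flo52]{floyd} E.~E.~Floyd. On periodic maps and the Euler characteristics of associated spaces. \emph{Trans. Amer. Math. Soc.} 72 (1952), 138--147.

\bibitem[Lee89]{clee} C.~W.~Lee. The associahedron and triangulations of the $n$-gon. \emph{European J. Combin.} 10 (1989), 551--560.

\bibitem[Lee10]{lee-critical} J.~H.~Lee. Examples of unstabilized critical Heegaard surfaces. arXiv:1005.0974.

\bibitem[Lee13]{lee-high} J.~H.~Lee. On topologically minimal surfaces of high genus. arXiv:1301.4752.

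\bibitem[LM16]{lm} T.~Lidman and C.~Manolescu. Floer homology and covering spaces. arXiv:1603.00584.

\bibitem[McC91]{mccullough} D.~McCullough. Virtually geometrically finite mapping class groups of 3-manifolds. \emph{J. Differential Geom.} 33 (1991), 1--65.

\bibitem[MSY82]{msy} W.~Meeks, L.~Simon and S.-T.~Yau. Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature. \emph{Ann. of Math.} 116 (1982), 621--659.

\bibitem[RR06]{rr} Y.~Rieck and J.~H.~Rubinstein. Invariant Heegaard surfaces in manifolds with involutions and the Heegaard genus of double covers. arXiv:math/0607145.

\bibitem[Rub78]{rubinstein} J.~H.~Rubinstein. One-sided Heegaard splittings of 3-manifolds. \emph{Pacific J. Math.} 76 (1978), 185--200.

\bibitem[ST93]{st} M.~Scharlemann and A.~Thompson. Heegaard splittings of $(\text{surface})\times I$ are standard. \emph{Math. Ann.} 295 (1993), 549--564.

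\bibitem[Sch93]{schultens} J.~Schultens. The classification of Heegaard splittings for (compact orientable surface)$\times S^1$. \emph{Proc. London Math. Soc.} 67 (1993), 425--448.

\bibitem[Smi38]{smith} P.~A.~Smith. Transformations of finite period. \emph{Ann. of Math.} 39 (1938), 127--164.

\end{thebibliography}

\end{document}
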